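\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\UKL}{\mathcal U^{\mathrm{KL}}}
\newcommand{\R}{\mathtt R}
\newcommand{\dg}[1]{\,\begin{tikzpicture}[baseline=-.5ex,scale=.36,thick]#1\end{tikzpicture}\,}
\allowdisplaybreaks

\begin{document}

\title[Kac-Moody $2$-categories]{On the two presentations of a Kac-Moody $2$-category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 17B10, 18N25.}

\begin{abstract}
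We give a short proof, uniform in the weight, of Brundan's theorem that
Rouquier's Kac-Moody $2$-category is isomorphic to that of Khovanov and Lauda.
\end{abstract}

\maketitle

\section{Introduction}

The following data are fixed throughout:
\begin{itemize}
\item a symmetrizable generalized Cartan matrix $(-d_{ij})_{i,j\in I}$, where
$I$ may be infinite;
\item an associated Kac-Moody algebra with weight lattice $P$, simple roots
$\alpha_i$ and simple coroots $h_i$, so that $\langle h_i,\alpha_j\rangle=-d_{ij}$;
\item a commutative ring $\Bbbk$;
\item units $t_{ij}\in\Bbbk^\times$, with $t_{ii}=1$, and with $t_{ij}=t_{ji}$
whenever $d_{ij}=0$;
\item scalars $s_{ij}^{pq}=s_{ji}^{qp}\in\Bbbk$ for $0\le p<d_{ij}$ and
$0\le q<d_{ji}$.
\end{itemize}
No homogeneity condition is imposed. Put $Q_{ii}:=0$, put $Q_{ij}:=t_{ij}$ if
$d_{ij}=0$, and otherwise put
$$
Q_{ij}(u,v):=t_{ij}u^{d_{ij}}+t_{ji}v^{d_{ji}}+\sum_{p,q}s_{ij}^{pq}u^pv^q .
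$$
Then $Q_{ij}(u,v)=Q_{ji}(v,u)$, and for $i\ne j$ the leading term of $Q_{ij}$
as a polynomial in $u$ is $t_{ij}u^{d_{ij}}$.

We write string diagrams as words. A product of $2$-morphisms always means their
\emph{vertical} composition, with the rightmost factor at the bottom. A numerical
subscript records horizontal position: $w_k$ is the $2$-morphism $w$ with $k-1$
identity strands on its left, and as many as are needed on its right. Colors and
weights can be read off from the source and target.

\begin{definition}[{\cite[\S4.1.3]{Rou}, \cite[Definition 1.1]{B1}}]\label{defR}
\emph{Rouquier's $2$-category} $\U$ is the strict additive $\Bbbk$-linear
$2$-category with objects $P$ that is generated by $1$-morphisms
$E_i1_\lambda:\lambda\to\lambda+\alpha_i$ and
$F_i1_\lambda:\lambda\to\lambda-\alpha_i$ and by $2$-morphisms
\begin{align*}
x&=\dg{\draw[->](0,-1)--(0,1);\fill(0,0)circle(.2);}:E_i1_\lambda\to E_i1_\lambda,&
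\tau&=\dg{\draw[->](-.7,-1)--(.7,1);\draw[->](.7,-1)--(-.7,1);}:
E_iE_j1_\lambda\to E_jE_i1_\lambda,\\
\eta&=\dg{\draw[->](-.7,.7)--(-.7,0)arc(180:360:.7)--(.7,.7);}:
1_\lambda\to F_iE_i1_\lambda,&
\eps&=\dg{\draw[->](-.7,-.7)--(-.7,0)arc(180:0:.7)--(.7,-.7);}:
E_iF_i1_\lambda\to1_\lambda,
\end{align*}
with three families of relations. The \emph{quiver Hecke relations} are
\begin{align}
\tau x_1-x_2\tau&=x_1\tau-\tau x_2=\delta_{ij}&&\text{on }E_iE_j,\label{dot}\\
\tau^2&=Q_{ij}(x_1,x_2)&&\text{on }E_iE_j,\label{quad}\\
\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2
&=\delta_{ik}\frac{Q_{ij}(x_1,x_2)-Q_{ij}(x_3,x_2)}{x_1-x_3}
&&\text{on }E_iE_jE_k.\label{braid}
\end{align}
The \emph{right adjunction relations} are
\begin{equation}\label{radj}
\eps_1\eta_2=1\text{ on }E_i,\qquad \eps_2\eta_1=1\text{ on }F_i .
\end{equation}
Let $\sigma:=\eps_3\tau_2\eta_1:E_jF_i1_\lambda\to F_iE_j1_\lambda$ and
$h:=\langle h_i,\lambda\rangle$. On $E_iF_i$ and on $F_iE_i$, let $x$ denote the
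dot on the strand $E_i$. The \emph{inversion relations} adjoin two-sided inverses
to $\sigma$ when $i\ne j$, and to the matrices
\begin{align}
\rho&:=(\sigma,\eps,\eps x,\dots,\eps x^{h-1})^T:
E_iF_i1_\lambda\to F_iE_i1_\lambda\oplus1_\lambda^{\oplus h}
&&\text{if }h\ge0,\label{inv+}\\
\rho&:=(\sigma,\eta,x\eta,\dots,x^{-h-1}\eta):
E_iF_i1_\lambda\oplus1_\lambda^{\oplus-h}\to F_iE_i1_\lambda
&&\text{if }h\le0.\label{inv-}
\end{align}
\end{definition}

The second presentation is due to Khovanov and Lauda \cite{L,KL}, and to Cautis
and Lauda \cite[\S2]{CL} for general parameters. We state it using formal Laurent
series in $u^{-1}$, in the manner of \cite{BSW1,BSW2}. For such a series $f$, write
$[f]_+$ for its polynomial part, $[f]_-$ for $f-[f]_+$, and $\Res f$ for its
$u^{-1}$-coefficient. The symbol $O(u^n)$ stands for a series of degree at most
$n$. Let
$$
r:=(u-x)^{-1}=\sum_{n\ge0}x^nu^{-n-1}.
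$$

\begin{definition}\label{defKL}
The \emph{Khovanov-Lauda $2$-category} $\UKL$ has the objects and $1$-morphisms of
$\U$. Its $2$-morphisms are generated by $x,\tau,\eta,\eps$ together with
$x':F_i\to F_i$, $\tau':F_iF_j\to F_jF_i$ and
$$
\eta'=\dg{\draw[<-](-.7,.7)--(-.7,0)arc(180:360:.7)--(.7,.7);}:
1_\lambda\to E_iF_i1_\lambda,\qquad
\eps'=\dg{\draw[<-](-.7,-.7)--(-.7,0)arc(180:0:.7)--(.7,-.7);}:
F_iE_i1_\lambda\to1_\lambda .
$$
Define $\sigma$ and $h$ as before, and set
\begin{equation}\label{leftcross}
\sigma'=\eps'_1\tau_2\eta'_3:F_iE_j\to E_jF_i .
\end{equation}
The relations are (\ref{dot})--(\ref{radj}) and the following. First come the
\emph{left adjunction}, \emph{cyclicity} and \emph{mixed relations}:
\begin{gather}
\eps'_2\eta'_1=1\text{ on }E_i,\qquad\eps'_1\eta'_2=1\text{ on }F_i,\label{ladj}\\
x'=\eps_2x_2\eta_1=\eps'_1x_2\eta'_2\text{ on }F_i,\label{cycx}\\
\tau'=t_{ij}^{-1}\eps_3\sigma_2\eta_1=t_{ji}^{-1}\eps'_1\sigma'_2\eta'_3
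\text{ on }F_iF_j,\label{cyct}\\
\sigma'\sigma=t_{ij}\text{ on }E_jF_i,\qquad
\sigma\sigma'=t_{ij}\text{ on }F_iE_j\qquad(i\ne j).\label{mixed}
\end{gather}
Next, the \emph{bubble relations} say that $\eps r\eta'=u^{-h}+O(u^{-h-1})$ if
$h>0$, and that $\eps'r\eta=u^h+O(u^{h-1})$ if $h<0$. Given these, there are unique
series $\beta,\gamma$ over $\End(1_\lambda)$ with
\begin{equation}\label{bub}
\begin{aligned}
{[\beta]_-}&=\eps r\eta',\qquad&\beta&=u^{-h}+O(u^{-h-1}),\\
{[\gamma]_-}&=\eps'r\eta,&\gamma&=u^{h}+O(u^{h-1})
\end{aligned}
\end{equation}
and $\beta\gamma=1+O(u^{-|h|-1})$. The coefficients of $[\beta]_+$ and
$[\gamma]_+$ are the \emph{fake bubbles}. Last come the \emph{extended
$\mathfrak{sl}_2$ relations}, in which every strand has color $i$:
\begin{align}
\sigma\eta'&=-\Res(r\eta\beta),&\eps'\sigma&=\Res(\gamma\eps r),\label{curl}\\
\sigma'\sigma+1&=\Res(r\eta'\gamma\eps r),&
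\sigma\sigma'+1&=\Res(r\eta\beta\eps'r).\label{decomp}
\end{align}
\end{definition}

As in \cite{B1}, we take the scalars $r_i$ of \cite{CL} to be $1$ and disregard
gradings. The curl relations (\ref{curl}) are usually drawn with one leg bent by a
rightward cup or cap, which is equivalent by (\ref{radj}). The quiver Hecke
relations for downward strands need not be listed, since they are the right mates
of (\ref{dot})--(\ref{braid}).

\begin{main}[Brundan \cite{B1}]
There is an isomorphism of strict $\Bbbk$-linear $2$-categories $\U\to\UKL$ that
fixes all objects, all $1$-morphisms, and $x,\tau,\eta,\eps$.
\end{main}

The difficulty is to construct $\eta'$ and $\eps'$ in $\U$ and to verify the
relations of Definition~\ref{defKL} there. Candidates were proposed by Rouquier
\cite[\S4.1.4]{Rou}. Before \cite{B1}, the second adjunction was known in
$2$-representations satisfying additional hypotheses \cite{Rou,K,CL}. The argument
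of \cite{B1} has since been adapted to other settings, for instance in
\cite{BE,B2}, and we know of no different proof in full generality. It defines
$\eta'$ and $\eps'$ by formulae that depend on the sign of $h$. Then it moves a
crossing past a leftward cup or cap in five separate cases: $h<0$ and $h>-2$ for
$i=j$, and $h\le0$, $0<h<d_{ij}$ and $h\ge d_{ij}$ for $i\ne j$. The infinite
Grassmannian relation, the left adjunction and the cyclicity of dots each need a
further calculation.

Our approach is to treat the cup $\eta'$ and the series $\beta$ as a single
unknown. The inversion relation implies that, for every $h$, the linear system
\begin{equation}\label{system}
[\beta]_-=\eps r\eta',\qquad\sigma\eta'+\Res(r\eta\beta)=0,\qquad
\beta=u^{-h}+O(u^{-h-1})
\end{equation}
has exactly one solution. A similar system defines $\sigma'$ and $\eps'$. The
relations (\ref{bub})--(\ref{decomp}), and the fact that dots slide around
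$\eta'$, are formal consequences of uniqueness (\S3). Next we pull a strand $E_j$
across the solution of (\ref{system}). One application of the braid relation shows
that the result, after a small adjustment, solves (\ref{system}) in weight
$\lambda+\alpha_j$. Uniqueness then gives the \emph{pitchfork relation}
\begin{equation}\label{pitch}
\tau_1\eta'_2
=\dg{\draw[<-](-1,1)--(-1,.4)arc(180:360:1)--(1,1);\draw[->](-1.6,-1)--(0,1);}
=\dg{\draw[<-](-1,1)--(-1,.4)arc(180:360:1)--(1,1);\draw[->](1.6,-1)--(0,1);}
=\sigma'_2\eta'_1:E_j\to E_iE_jF_i
\end{equation}
in all weights at once, and a left adjunction relation appears as the leading
coefficient of the accompanying series (\S4). The remaining relations follow by a
reflection (\S5). In all of this, the sign of $h$ is examined only in the proof of
Lemma~\ref{unique}. In \S6 we construct the $2$-functor in the easy direction and
check that the two are inverse.

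The proof is self-contained, but several ingredients are borrowed. The
$2$-morphisms $\eta',\eps'$ turn out to be those of \cite{B1}, which are Rouquier's
up to sign. The idea of testing an identity against $\rho$ and then appealing to
the braid relation is also in \cite{B1}. Generating functions are used in
\cite{BSW1,BSW2} to record consequences of the Main Theorem, and reflection
symmetries of $\UKL$ go back to \cite{L,KL}. What we add is the uniqueness
principle in Lemma~\ref{unique} and its use in \S\S3--4.

\section{Reflection symmetry}

We work in $\U$ until the end of \S5, defining $x'$ and $\tau'$ by the first
equalities in (\ref{cycx}) and (\ref{cyct}). Thus $x'$ and $t_{ij}\tau'$ are the
right mates of $x$ and of $\tau:E_iE_j\to E_jE_i$. On $E_iF_i$ and $F_iE_i$, we
write $x'$ for the dot on the strand $F_i$.

\begin{lemma}\label{basic}
The relations {\rm(\ref{dot})} and {\rm(\ref{radj})} imply that
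\begin{gather}
\eps x=\eps x',\qquad x\eta=x'\eta,\label{slide}\\
\eps_1\sigma_2=\eps_2\tau_1,\qquad\sigma_1\eta_2=\tau_2\eta_1,\label{rpitch}\\
x\sigma-\sigma x=x'\sigma-\sigma x'=\eta\eps\quad\text{on }E_iF_i,\label{comm}\\
\tau r_1-r_2\tau=r_1\tau-\tau r_2=\delta_{ij}r_1r_2\quad\text{on }E_iE_j.\label{rdot}
\end{gather}
\end{lemma}

\begin{proof}
For (\ref{slide})--(\ref{rpitch}), insert the definitions of $x'$ and $\sigma$ and
cancel a zigzag. For (\ref{comm}), apply $w\mapsto\eps_3w_2\eta_1$ to (\ref{dot})
and use (\ref{slide}). For (\ref{rdot}), write (\ref{dot}) as
$(u-x_2)\tau-\tau(u-x_1)=\tau(u-x_2)-(u-x_1)\tau=\delta_{ij}$ and multiply by the
inverses of the linear factors.
\end{proof}

For $n\ge0$ we have $\Res(ru^n)=x^n$ and $[ru^n]_-=rx^n$. Hence any series $f$
that can be composed with $r$ satisfies
\begin{equation}\label{res}
[rf]_-=r\big([f]_-+\Res(rf)\big).
\end{equation}
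Also $\Res(r_1u^nr_3)=(x_1^n-x_3^n)/(x_1-x_3)$, so (\ref{braid}) gives
\begin{equation}\label{rbraid}
\tau_2\tau_1\tau_2=\tau_1\tau_2\tau_1-\Res\big(r_1Q_{ij}(u,x_2)r_3\big)
\quad\text{on }E_iE_jE_i .
\end{equation}

The symmetry we need reflects diagrams in a vertical axis and reverses their
orientation. Unlike the Chevalley involution of \cite{B1}, it changes neither the
weights nor the parameters. Let $\U^{\mathrm{rev}}$ be $\U$ with horizontal
composition reversed.

\begin{theorem}\label{refl}
There is a strict $\Bbbk$-linear $2$-functor $\R:\U\to\U^{\mathrm{rev}}$ that fixes
objects, sends $E_i1_\lambda\mapsto1_\lambda F_i$ and
$F_i1_\lambda\mapsto1_\lambda E_i$, fixes $\eta$ and $\eps$, and sends
$$
x\mapsto x',\qquad
(\tau:E_jE_i\to E_iE_j)\mapsto(t_{ij}\tau':F_iF_j\to F_jF_i).
$$
It fixes $\eps x^n$ and $x^n\eta$, and it sends $\sigma:E_jF_i\to F_iE_j$ to
$\sigma:E_iF_j\to F_jE_i$.
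\end{theorem}

\begin{proof}
The set of relations (\ref{dot})--(\ref{braid}) is unchanged when all words are
read backwards, that is, when vertical composition is reversed. Taking right mates
reverses both compositions. On diagrams built from $x$ and $\tau$, the map $\R$ is
the composite of these two operations, so it respects (\ref{dot})--(\ref{braid}).
It interchanges the two relations (\ref{radj}), and it fixes $\eps x^n$ and
$x^n\eta$ by (\ref{slide}). Finally,
$\R(\sigma)=\eps_1\R(\tau)_2\eta_3=\eps_1\eps_4\sigma_3\eta_2\eta_3=\sigma$ on
cancelling two zigzags. So $\R$ permutes the $2$-morphisms that are to be inverted.
\end{proof}

\section{The extended $\mathfrak{sl}_2$ relations}

Fix $i$ and $\lambda$, let $h:=\langle h_i,\lambda\rangle$, and write $E,F$ for
$E_i,F_i$. A \emph{pair} $(a,f)$ consists of a $2$-morphism $a:X\to EF1_\lambda$,
for some $1$-morphism $X$, and a series $f\in\Hom(X,1_\lambda)(\!(u^{-1})\!)$ such
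that
$$
[f]_-=\eps ra .
$$
Its \emph{defect} is
$$
D(a,f):=\sigma a+\Res(r\eta f):X\to FE1_\lambda .
$$
One can take linear combinations of pairs, and precompose them with $2$-morphisms
$X'\to X$. Both operations commute with $D$.

We also allow spectator strands. This means that $a:X\to YEF1_\lambda Z$ and
$f\in\Hom(X,Y1_\lambda Z)(\!(u^{-1})\!)$ for some $1$-morphisms $Y$ and $Z$, with
$\eps,\eta,\sigma$ and $r$ acting between $Y$ and $Z$. Since $Y\rho Z$ is
invertible, the next lemma and its proof apply equally to such pairs.

\begin{lemma}\label{unique}
Given $b:X\to FE1_\lambda$ and $c:X\to1_\lambda$, there is a unique pair $(a,f)$
with $D(a,f)=b$ and $f=cu^{-h}+O(u^{-h-1})$.
\end{lemma}

\begin{proof}
If $h>0$ then $f=\eps ra$, and the conditions say that
$\rho a=(b,0,\dots,0,c)^T$. If $h\le0$ then
$f=cu^{-h}+\sum_{n=0}^{-h-1}f^{(n)}u^n+\eps ra$ for some $f^{(n)}:X\to1_\lambda$,
and the conditions say that
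$\rho\,(a,f^{(0)},\dots,f^{(-h-1)})^T=b-x^{-h}\eta c$.
Now use that $\rho$ is invertible.
\end{proof}

\begin{definition}\label{newgens}
Let $(\eta',\beta)$ and $(\sigma',\varphi)$ be the pairs, with $X=1_\lambda$ and
$X=FE1_\lambda$ respectively, such that
\begin{align*}
D(\eta',\beta)&=0,&\beta&=u^{-h}+O(u^{-h-1}),\\
D(\sigma',\varphi)&=-1,&\varphi&=O(u^{-h-1}).
\end{align*}
Let $\eps'$ be the $u^{-h-1}$-coefficient of $-\varphi$, and let
$\gamma:=\beta^{-1}=u^h+O(u^{h-1})$. For $j\ne i$, let
$\sigma':=t_{ij}\sigma^{-1}:F_iE_j\to E_jF_i$, so that (\ref{mixed}) holds.
\end{definition}

We will see in \S5 that this $\sigma'$ is given by the formula (\ref{leftcross}).

\begin{lemma}\label{kernel}
Let $(a,f)$ be a pair.
\begin{enumerate}
\item For $z\in\{x,x'\}$, $(za,uf)$ is a pair with defect $zD(a,f)$.
\item If $D(a,f)=0$, then $\gamma f$ is a polynomial and $a=\Res(r\eta'\gamma f)$.
\end{enumerate}
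\end{lemma}

\begin{proof}
(1) By (\ref{slide}), we have $u\eps r=\eps+\eps rz$ and $ur\eta=\eta+zr\eta$. Also
$\Res f=\eps a$. Therefore $[uf]_-=\eps rza$, and (\ref{comm}) gives
$$
D(za,uf)=(z\sigma-\eta\eps)a+\eta\eps a+z\Res(r\eta f)=zD(a,f).
$$

(2) Let $p:=[\gamma f]_+$. By (1), each $(x^n\eta',u^n\beta)$ is a pair of defect
zero. Precomposing with the coefficients of $p$ and summing, we see that
$(\Res(r\eta'p),\beta p)$ is one too. Since
$f-\beta p=\beta[\gamma f]_-=O(u^{-h-1})$, its difference from $(a,f)$ is zero by
Lemma~\ref{unique}.
\end{proof}

\begin{theorem}\label{sl2}
The relations {\rm(\ref{bub})--(\ref{decomp})} hold in $\U$. Moreover,
$x\eta'=x'\eta'$.
\end{theorem}

\begin{proof}
The assertions about $\beta$ in (\ref{bub}) and (\ref{curl}) hold by definition.
Observe that $(1_{EF},\eps r)$ and $(0,1)$ are pairs with defects $\sigma$ and
$\eta$, respectively. Together with Lemma~\ref{kernel}(1) and
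$D(\sigma',\varphi)=-1$, this shows that the following four pairs have defect zero:
\begin{gather*}
(x\eta'-x'\eta',\,0),\qquad\big(x\sigma'-\sigma'x,\,\varphi\cdot(u-x)\big),\\
(\sigma'\sigma+1,\,\varphi\sigma+\eps r),\qquad(\sigma'\eta,\,\varphi\eta+1).
\end{gather*}
We apply Lemma~\ref{kernel}(2) to each in turn. The first gives $x\eta'=x'\eta'$.
The second shows that $\gamma\varphi\cdot(u-x)=-\eps'+O(u^{-1})$ is a polynomial,
so
$$
\varphi=-\beta\eps'r .
$$
The equation $D(\sigma',\varphi)=-1$ is now the second relation in (\ref{decomp}).
The third pair shows that $\gamma\eps r-\eps'r\sigma$ is a polynomial, and the
vanishing of its residue is the second relation in (\ref{curl}). It also gives
$\sigma'\sigma+1=\Res\big(r\eta'(\gamma\eps r-\eps'r\sigma)\big)$. This is the
first relation in (\ref{decomp}), because $r\eta'\eps'r\sigma=O(u^{-2})$. The
fourth pair shows that $\gamma-\eps'r\eta$ is a polynomial, which completes
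(\ref{bub}).
\end{proof}

In particular, the bubble relations hold. As $\beta\gamma=1$, our series $\beta$
and $\gamma$ are the ones prescribed in Definition~\ref{defKL}.

\section{The pitchfork relation}

Now fix $i,j\in I$, possibly equal, and $\lambda\in P$. Put
$h:=\langle h_i,\lambda\rangle$ and $Q:=Q_{ij}$. In this section all cups and caps
have color $i$, and the rightmost region of every diagram has weight $\lambda$. The
series $\beta$ is always placed in this region, so it commutes with everything by
the interchange law. Let
$$
\theta:=\tau_1\eta'_2:E_j\to E_iE_jF_i .
$$
We are going to compare $\sigma_2\theta:E_j\to E_iF_iE_j$ with $\eta'_1$.

For this we use \emph{left pairs}. These are the pairs of \S3 in weight
$\lambda+\alpha_j$, with $X=E_j$ and with a spectator $Z=E_j$. So a left pair
consists of $a:E_j\to E_iF_iE_j$ and a series $f$ over $\End(E_j)$ such that
$[f]_-=\eps_1r_1a$. For $w:E_j\to F_iE_iE_j$, put
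$w^\flat:=\eps_1w_2\in\End(E_iE_j)$. By (\ref{radj}), the map $w\mapsto w^\flat$ is
a bijection, and the defect of a left pair is determined by
\begin{equation}\label{flat}
D(a,f)^\flat=(\sigma_1a)^\flat+\Res(r_1f_2).
\end{equation}

\begin{lemma}
We have that
\begin{align}
\eps_2\tau_1\eta'_2&=-\Res(r\beta)&&\text{on }E_i,\label{rcurl}\\
\eps_1r_1\sigma_2\theta&=\eps_2\tau_1r_1\tau_1\eta'_2&&\text{on }E_j,\label{A}\\
(\sigma_1\sigma_2\theta)^\flat
&=-\Res\big(\tau r_2\tau\beta+r_1Q(u,x_2)[\beta]_-\big)
&&\text{on }E_iE_j.\label{B}
\end{align}
\end{lemma}

\begin{proof}
All three use $\eps_1\sigma_2=\eps_2\tau_1$ from (\ref{rpitch}). With this,
(\ref{rcurl}) follows from (\ref{curl}) and (\ref{radj}), while (\ref{A}) follows
because $r_1$ commutes with $\sigma_2$. For (\ref{B}), we use it twice and then
apply (\ref{rbraid}):
\begin{align*}
(\sigma_1\sigma_2\theta)^\flat=\eps_1\sigma_2\sigma_3\tau_2\eta'_3
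&=\eps_3\tau_2\tau_1\tau_2\eta'_3\\
&=\tau_1(\eps_3\tau_2\eta'_3)\tau_1-\Res\big(r_1Q(u,x_2)\,\eps_3r_3\eta'_3\big).
\end{align*}
Here $\eps_3\tau_2\eta'_3=-\Res(r_2\beta)$ by (\ref{rcurl}), and
$\eps_3r_3\eta'_3=[\beta]_-$.
\end{proof}

\begin{theorem}\label{key}
The pitchfork relation {\rm(\ref{pitch})} holds in $\U$, and $\eps'_2\eta'_1=1$ on
$E_i$.
\end{theorem}

\begin{proof}
Suppose that $i\ne j$. By (\ref{rdot}), (\ref{quad}) and (\ref{res}),
$$
\tau r_1\tau=[Q(u,x_1)r_2]_-\text{ on }E_jE_i,\qquad
\tau r_2\tau=[r_1Q(u,x_2)]_-\text{ on }E_iE_j .
$$
The first of these turns the right hand side of (\ref{A}) into
$\big[Q(u,x)[\beta]_-\big]_-=[Q(u,x)\beta]_-$. Thus
$(\sigma_2\theta,\,Q(u,x)\beta)$ is a left pair. The second turns the right hand
side of (\ref{B}) into $-\Res(r_1Q(u,x_2)\beta)$, because
$\Res([g]_-\beta+g[\beta]_-)=\Res(g\beta)$ for any series $g$. So this left pair
has defect zero by (\ref{flat}). The leading term of $Q(u,x)\beta$ is
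$t_{ij}u^{d_{ij}-h}$, and $d_{ij}-h=-\langle h_i,\lambda+\alpha_j\rangle$. Hence
$\sigma_2\theta=t_{ij}\eta'_1$ by Lemma~\ref{unique}, which is (\ref{pitch}).

Now suppose that $i=j$, so that $Q=0$ and $\tau^2=0$. From (\ref{rdot}) we get
\begin{equation}\label{nil}
\tau r_1\tau=r_1r_2\tau=-\tau r_2\tau,\qquad r_2\tau r_2=r_1r_2\tau-r_1r_2^2 .
\end{equation}
Also, by (\ref{rdot}), (\ref{rcurl}) and (\ref{res}),
\begin{equation}\label{dotcurl}
\eps_2r_2\theta=\eps_2(\tau_1r_1-r_1r_2)\eta'_2
=-r\Res(r\beta)-r[\beta]_-=-[r\beta]_- .
\end{equation}
This says that $(\theta,-r\beta)$ is a pair in weight $\lambda$ with a spectator
$Y=E_i$. Its defect is $\sigma_2\theta-\kappa$, where
$$
\kappa:=\Res(r_3\eta_2r\beta):E_i\to E_iF_iE_i .
$$

We claim that $\kappa-\sigma_2\theta=\eta'_1$. By (\ref{radj}) we have
$\eps_1r_1\kappa=r\Res(r^2\beta)$. By (\ref{A}), (\ref{nil}) and (\ref{dotcurl}) we
have $\eps_1r_1\sigma_2\theta=-r[r\beta]_-$. So (\ref{res}) with $f=r\beta$ gives
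$$
\eps_1r_1(\kappa-\sigma_2\theta)=[r^2\beta]_-,
$$
that is, $(\kappa-\sigma_2\theta,\,r^2\beta)$ is a left pair. As
$(\sigma_1\eta_2)^\flat=(\tau_2\eta_1)^\flat=\tau$, we have
$(\sigma_1\kappa)^\flat=\Res(r_2\tau r_2\beta)$. Hence (\ref{flat}), (\ref{B}) and
(\ref{nil}) give
$$
D(\kappa-\sigma_2\theta,\,r^2\beta)^\flat
=\Res\big((r_2\tau r_2+\tau r_2\tau+r_1r_2^2)\beta\big)=0 .
$$
The leading term of $r^2\beta$ is $u^{-h-2}$, and
$h+2=\langle h_i,\lambda+\alpha_i\rangle$. The claim follows from
Lemma~\ref{unique}.

By the claim, $(\theta,-r\beta)$ has defect $-\eta'_1$. So does the pair
$(\sigma'_2\eta'_1,\varphi_2\eta'_1)$, by Definition~\ref{newgens}. Both series are
$O(u^{-h-1})$, so the two pairs coincide by Lemma~\ref{unique}. Comparing their
first entries gives (\ref{pitch}). Comparing the $u^{-h-1}$-coefficients of their
second entries gives $\eps'_2\eta'_1=1$.
\end{proof}

\section{Adjunction and cyclicity relations}

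\begin{theorem}\label{cyc}
The relations {\rm(\ref{leftcross})--(\ref{cyct})} hold in $\U$.
\end{theorem}

\begin{proof}
The $2$-functor $\R$ of Theorem~\ref{refl} fixes $E_iF_i1_\lambda$,
$F_iE_i1_\lambda$ and the crossing $\sigma$ between them, as well as $\eps r$ and
$r\eta$. It therefore preserves the conditions that characterize $(\eta',\beta)$
and $(\sigma',\varphi)$, so it fixes these pairs, and hence also $\eps'$. Taking
into account the definition of $\sigma'$ for $i\ne j$, we see for all $i,j$ that
$\R$ sends $\sigma':F_iE_j\to E_jF_i$ to
$t_{ij}t_{ji}^{-1}\sigma':F_jE_i\to E_iF_j$. Applying $\R$ to Theorem~\ref{key} now
gives
$$
\sigma'_1\eta'_2=t_{ji}\tau'_2\eta'_1:F_j\to E_iF_jF_i,\qquad
\eps'_1\eta'_2=1\text{ on }F_i .
$$
This completes the proof of (\ref{ladj}). For the other three relations, we slide a
dot or a crossing around the cup and then cancel the zigzag $\eps'_1\eta'_2$. The
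slides come from Theorem~\ref{sl2}, (\ref{pitch}) and the last display,
respectively:
\begin{align*}
\eps'_1x_2\eta'_2&=\eps'_1x'_3\eta'_2=x'&&\text{on }F_i,\\
\eps'_1\tau_2\eta'_3&=\eps'_1\sigma'_3\eta'_2=\sigma'&&\text{on }F_iE_j,\\
\eps'_1\sigma'_2\eta'_3&=t_{ji}\eps'_1\tau'_3\eta'_2=t_{ji}\tau'
&&\text{on }F_iF_j.\qedhere
\end{align*}
\end{proof}

Definition~\ref{newgens} and Theorems~\ref{sl2} and \ref{cyc} account for every
relation in Definition~\ref{defKL}. So there is a strict $\Bbbk$-linear $2$-functor
$\Psi:\UKL\to\U$ that is the identity on objects and $1$-morphisms and sends each
generator to its namesake.

\section{The inversion relations}

It remains to invert $\Psi$. The following lemma is essentially the direct sum
decomposition from \cite{L,KL}; we include a proof for completeness.

\begin{lemma}\label{easy}
In $\UKL$, the matrices $\rho$ from {\rm(\ref{inv+})--(\ref{inv-})} are invertible.
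The last entry of $\rho^{-1}$ is $\eta'$ if $h>0$, and it is $\eps'$ if $h<0$.
\end{lemma}

\begin{proof}
Note that Lemma~\ref{basic} is valid in $\UKL$. If $h=0$, then (\ref{decomp}) says
that $-\sigma'$ is inverse to $\rho=\sigma$.

Let $h>0$. Since $\gamma$ has degree $h$, the first relation in (\ref{decomp}) has
the form $1=-\sigma'\sigma+\sum_{n=0}^{h-1}c^{(n)}\eps x^n$. So $\rho$ has a left
inverse. Since $\beta=O(u^{-1})$, we also have $\sigma\sigma'=-1$ and
$\sigma\eta'=0$. The bubble relations say that $\eps x^n\eta'=\delta_{n,h-1}$ for
$0\le n<h$. By (\ref{comm}) and induction, it follows that $\sigma x^n\eta'=0$ for
$0\le n<h$. Therefore the square matrix
$$
\rho\,(-\sigma',x^{h-1}\eta',\dots,x\eta',\eta')
$$
is lower unitriangular, and $\rho$ has a right inverse too. The last column of this
matrix shows that $\rho\eta'=(0,\dots,0,1)^T$, as required.

Let $h<0$. Now the second relation in (\ref{decomp}) provides a right inverse of
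$\rho$. We have $\sigma'\sigma=-1$, $\eps'\sigma=0$ and
$\eps'x^n\eta=\delta_{n,-h-1}$ for $0\le n<-h$. By (\ref{comm}), it follows that
$\eps'x^n\sigma=0$ for these $n$. So
$(-\sigma',\eps'x^{-h-1},\dots,\eps'x,\eps')^T\rho$ is upper unitriangular. Hence
$\rho$ is invertible and $\eps'\rho=(0,\dots,0,1)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By (\ref{mixed}) and Lemma~\ref{easy}, there is a strict $\Bbbk$-linear $2$-functor
$\Phi:\U\to\UKL$ fixing objects, $1$-morphisms and $x,\tau,\eta,\eps$. Both
$\Psi\Phi$ and $\Phi\Psi$ fix these four generators. Hence they fix
$x',\tau',\rho^{-1}$ and, for $i\ne j$, also $\sigma^{-1}$. In particular,
$\Psi\Phi$ is the identity.

By Lemma~\ref{easy}, $\Phi\Psi$ fixes $\eta'$ in weights with $h>0$, and it fixes
$\eps'$ in weights with $h<0$. The adjunction (\ref{ladj}) for $E_i1_\lambda$ has
its counit in weight $\lambda$ and its unit in weight $\lambda+\alpha_i$. Since
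$\langle h_i,\lambda\rangle<0$ or $\langle h_i,\lambda+\alpha_i\rangle>0$, at least
one of the two is fixed by $\Phi\Psi$. The unit and counit of an adjunction
determine each other, so both are fixed. Thus $\Phi\Psi$ is the identity as well.
\end{proof}

\begin{thebibliography}{BSW2}

\bibitem[B1]{B1}
J. Brundan, On the definition of Kac-Moody $2$-category,
{\em Math. Ann.} {\bf 364} (2016), 353--372; {\tt arXiv:1501.00350}.

\bibitem[B2]{B2}
J. Brundan, On the definition of Heisenberg category,
{\em Algebr. Comb.} {\bf 1} (2018), 523--544; {\tt arXiv:1709.06589}.

\bibitem[BE]{BE}
J. Brundan and A. Ellis, Super Kac-Moody $2$-categories,
{\em Proc. Lond. Math. Soc.} {\bf 115} (2017), 925--973; {\tt arXiv:1701.04133}.

\bibitem[BSW1]{BSW1}
J. Brundan, A. Savage and B. Webster, Heisenberg and Kac-Moody categorification,
{\em Selecta Math.} {\bf 26} (2020), Paper No.~74; {\tt arXiv:1907.11988}.

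\bibitem[BSW2]{BSW2}
J. Brundan, A. Savage and B. Webster, An update on Heisenberg and Kac-Moody
categorification; {\tt arXiv:2508.14378}.

\bibitem[CL]{CL}
S. Cautis and A. Lauda, Implicit structure in $2$-representations of quantum
groups, {\em Selecta Math.} {\bf 21} (2015), 201--244; {\tt arXiv:1111.1431}.

\bibitem[K]{K}
M. Kashiwara, Biadjointness in cyclotomic Khovanov-Lauda-Rouquier algebras,
{\em Publ. RIMS Kyoto Univ.} {\bf 48} (2012), 501--524.

\bibitem[KL]{KL}
M. Khovanov and A. Lauda, A categorification of quantum $\mathfrak{sl}(n)$,
{\em Quantum Topol.} {\bf 1} (2010), 1--92; {\tt arXiv:0807.3250}.

\bibitem[L]{L}
A. Lauda, A categorification of quantum $\mathfrak{sl}(2)$,
{\em Adv. Math.} {\bf 225} (2010), 3327--3424; {\tt arXiv:0803.3652}.

\bibitem[R]{Rou}
R. Rouquier, $2$-Kac-Moody algebras; {\tt arXiv:0812.5023}.

\end{thebibliography}

\end{document}
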